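\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\m}{\mathbf{m}}
\newcommand{\uh}{\upharpoonright}
\newcommand{\hp}{\emptyset^{\prime}}
\newcommand{\lex}{\le^{\times}}
\newcommand{\gex}{\ge^{\times}}
\newcommand{\claim}[1]{\medskip\noindent\emph{#1}\smallskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Question}{Question}

\begin{document}
\title{Only computable oracles leave depth unchanged}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Bienvenu, Delle Rose and Merkle relativized Bennett's notion of depth. They showed that the halting set and every Martin-L\"of random oracle turn some shallow set into a deep one, whereas K-trivial oracles never do. They asked whether a noncomputable K-trivial oracle can change the class of deep sets at all.

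We prove that every oracle that is not K-trivial turns some shallow set into a deep one, which gives a new characterization of K-triviality. We also prove that every noncomputable K-trivial oracle turns some deep set into a shallow one, which answers their question. Consequently, depth relative to $A$ coincides with depth if and only if $A$ is computable.

Finally, we give partial results on the oracles relative to which all deep sets stay deep. These include all sets that are random for a computable measure, but also some others.

\section{Introduction}
A set is deep in the sense of Bennett~\cite{B} if, for every computable time bound, the shortest descriptions of its prefixes that respect the bound exceed the optimal ones by an amount tending to infinity. Bienvenu, Delle Rose and Merkle~\cite{BDM} defined depth relative to an oracle $A$ by giving both kinds of description access to $A$, while keeping the time bounds computable. Since the oracle can shorten either kind, there are four possible scenarios.
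\begin{enumerate}
\item Neither of the classes of deep and of $A$-deep sets contains the other.
\item The $A$-deep sets form a strictly larger class.
\item The $A$-deep sets form a strictly smaller class.
\item The two classes are equal.
\end{enumerate}
It is shown in~\cite{BDM} that $\hp$ belongs to the first scenario, every Martin-L\"of (ML) random oracle to the second, and every K-trivial oracle to the third or the fourth. Which of the last two occurs for noncomputable K-trivial oracles is left open there. In particular, no oracle was known to belong to the third scenario. Later work on depth, such as~\cite{BP,L}, concerns the unrelativized notion, and we know of no progress on this question. Our main result determines the third and the fourth scenario exactly.

\begin{Theorem}\label{main}
Let $A$ be any oracle.
\begin{enumerate}[(i)]
\item Every $A$-deep set is deep if and only if $A$ is K-trivial.
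\item The $A$-deep sets are exactly the deep sets if and only if $A$ is computable.
\end{enumerate}
Thus $A$ belongs to the third scenario if and only if it is K-trivial and not computable.
\end{Theorem}

The proof shows that the theorem also holds if $A$-depth is defined with $A$-computable time bounds. Part~(i) extends the existence of shallow $A$-deep sets from the oracles treated in~\cite{BDM} to the largest possible class. The witnesses in~\cite{BDM} are moreover ML-random, which we do not claim for ours.

Several of our tools come from earlier work. Padding a string with the running time of its shortest code is Solovay's idea (see~\cite{BDNM}). Deep sets are built by diagonalizing on blocks in~\cite{HKM,DMN,L}. We turn a covering of independent events into a compression as Kjos-Hanssen, Miller and Solomon do~\cite{KMS}, and we match the increments of a universal semimeasure in the spirit of Ku\v{c}era and Slaman~\cite{KS}.

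Section~\ref{blocks} reduces both of our constructions to a finite extension property. Section~\ref{nontrivial} treats the oracles that are not K-trivial, and Section~\ref{trivial} the K-trivial ones. In Section~\ref{open} we give new oracles for the first two scenarios. We do not determine the exact boundary between those two.

\section{Preliminaries}
Our notation follows~\cite{BDM,DH}. We write $f\lex g$ if $f\le cg$ for some constant $c$, and $\mathbf 2^n$ for the set of strings of length $n$. We fix a computable bijective pairing function with $\langle n,s\rangle\ge n$.

\subsection{Complexity and weight functions}
Let $K^A$ be prefix-free complexity relative to $A$. Let $K^{A,t}(\sigma)$ be the length of a shortest code that produces $\sigma$ with oracle $A$ within $t(|\sigma|)$ steps. Put $\m^A=2^{-K^A}$. The empty oracle is omitted from the notation.

A \emph{weight function} is a nonnegative function $p$ on strings, or on numbers, with a finite sum. It is a \emph{semimeasure} if the sum is at most~$1$. For a set $V$ we write $p(V)=\sum_{\sigma\in V}p(\sigma)$. Weight functions that are called computable, $A$-computable or $tt$-below $A$ take rational values, which are computed exactly.

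By the coding theorem, $p\lex\m^A$ for every weight function $p$ that is lower-semicomputable relative to $A$. In particular, $\m(G^{-1}(\rho))\lex\m(\rho)$ for every partial computable $G$. We fix a computable nondecreasing rational approximation $(\m_s)$ of $\m$ such that $\m_0=0$ and $\m_s$ vanishes on strings of length at least $s$. We do the same for $\m^A$.

The first lemma is the time-bounded coding theorem (see~\cite{JLL,BDM}).

\begin{Lemma}\label{coding}
If $q\le_{tt}A$ is a weight function, then $q\lex 2^{-K^{A,t}}$ for some computable time bound $t$.
\end{Lemma}
\begin{proof}
Rescale $q$ to a semimeasure. Going through the strings in length-lexicographic order, use the Kraft--Chaitin theorem to give each $\sigma$ with $q(\sigma)>0$ a code of length $\lceil-\log q(\sigma)\rceil$. As the reduction is total, the time needed to reach $\sigma$ is computably bounded in $|\sigma|$.
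\end{proof}

\begin{Lemma}\label{boost}
Let $p$ be an $A$-computable weight function, and let $(V_n)$ be uniformly $A$-c.e.\ with $p(V_n)\lex2^{-n}$. Then for every $J$ and almost all $n$, all $\sigma\in V_n$ satisfy $\m^A(\sigma)\ge Jp(\sigma)$.
\end{Lemma}
\begin{proof}
The map $\sigma\mapsto p(\sigma)\sum_{n:\sigma\in V_n}n$ is a weight function that is lower-semi\-com\-putable relative to $A$.
\end{proof}

\subsection{K-triviality and Solovay's function}
A set $A$ is \emph{K-trivial} if $\m(A\uh n)\gex\m(n)$. By a theorem of Nies~\cite{N}, this is equivalent to $\m^A\lex\m$. Define
\[
g(\langle n,s\rangle)=\m_{s+1}(n)-\m_s(n)+2^{-\langle n,s\rangle}.
\]
Then $g$ is positive and computable, $\sum_xg(x)\le3$, and $\sum_sg(\langle n,s\rangle)\ge\m(n)$. Part~(i) below builds on the characterization of K-triviality by Solovay functions~\cite{BDNM}. Part~(ii) is a counting argument in the style of Chaitin~\cite{C}.

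\begin{Lemma}\label{solovay}
\begin{enumerate}[(i)]
\item If $\sum_{x\ge n}\m(A\uh x)\gex\sum_{x\ge n}\m(x)$ for all $n$, then $A$ is K-trivial.
\item If $Q$ is a computable weight function and $Q(A\uh x)\gex g(x)$ for almost all $x$, then $A$ is computable.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Since $g\lex\m$, there is a rational $\varepsilon>0$ such that
\[
\sum_{x\ge n}\m(A\uh x)>\varepsilon\sum_{x\ge n}g(x)\qquad\text{for all }n.
\]
Give each string $\gamma$ the capacity $\varepsilon g(|\gamma|)$. Whenever the approximation of some $\m(\beta)$ increases, pour the increase into the prefixes of $\beta$, longest first, filling each up to its capacity, and discard what is left. This defines a lower-semicomputable semimeasure.

If $A\uh n$ were never full, all weight coming from the strings $A\uh x$ with $x\ge n$ would stay on these strings, contradicting the displayed inequality. Hence $\m(A\uh x)\gex g(x)$, and so
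\[
\m(A\uh n)\gex\sum_s\m(A\uh\langle n,s\rangle)\gex\sum_sg(\langle n,s\rangle)\ge\m(n).
\]

(ii) Fix $x_0$ and a rational $\varepsilon>0$ with $Q(A\uh x)\ge\varepsilon g(x)$ for $x\ge x_0$. Let $w(x)$ be the number of $\alpha\in\mathbf2^x$ with $Q(\alpha)\ge\varepsilon g(x)$. Then $wg$ is a computable weight function, so $wg\lex\m$ and
\[
\m(n)\cdot\min_sw(\langle n,s\rangle)\lex\sum_s\m(\langle n,s\rangle)\lex\m(n).
\]
Thus $w$ is bounded on an infinite set. The $\Pi^0_1$ class of all $B$ with $Q(B\uh x)\ge\varepsilon g(x)$ for $x\ge x_0$ is therefore finite, and all its members are computable.
\end{proof}

\subsection{Depth}
\begin{Definition}[\cite{B,BDM}]
A set $X$ is \emph{$A$-deep} if $K^{A,t}(X\uh n)-K^A(X\uh n)\to\infty$ for every computable time bound $t$, and \emph{$A$-shallow} otherwise. For $A=\emptyset$ we say \emph{deep} and \emph{shallow}.
\end{Definition}

If $A$ is K-trivial, then every shallow set is $A$-shallow, as observed in~\cite{BDM}. Indeed, the oracle lowers $K$ by at most a constant, and it can be ignored by time-bounded codes. For computable $A$, depth and $A$-depth clearly agree. Theorem~\ref{main} therefore follows from Theorems~\ref{thmA} and~\ref{thmB} below.

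\section{Building deep sets from blocks}\label{blocks}
A \emph{block of height} $x\ge1$ is a pair $(u,r)$ of strings of length $4^x$, written one after the other. We call $u$ its \emph{label} and $r$ its \emph{data}, and we also read labels as numbers below $2^{4^x}$. A \emph{node of height} $x\ge0$ is a concatenation of blocks of heights $1,\dots,x$. For a set $H$ of numbers, $\widehat H$ is the set of nodes with height in $H$.

We fix pairwise disjoint infinite sets $H_{\tau,e}$, indexed by nodes $\tau$ and numbers $e$, such that all elements of $H_{\tau,e}$ exceed the height of $\tau$. We arrange that from $x$ one can decide which of these sets, if any, contains $x$.

\begin{Definition}
Suppose that an oracle $D$, a $D$-computable semimeasure $p$ on nodes and a number $J$ are given. A node $\rho$ is \emph{good} if $\m^D(\rho)\ge Jp(\rho)$. A node $\sigma\succeq\tau$ is \emph{accessible from} $\tau$ if all nodes $\rho$ with $\tau\prec\rho\preceq\sigma$ are good.
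\end{Definition}

In the next lemma it is essential that $q$ and $C$ are chosen before $p$, $J$ and $\tau$.

\begin{Lemma}\label{extension}
Let $D$ and $S$ be oracles, $q\le_{tt}S$ a weight function and $C$ a constant. Suppose that for every $D$-computable semimeasure $p$ on nodes and every $J$, every sufficiently high node $\tau$ has an accessible proper extension $\sigma$ with $\m^S(\sigma)\le Cq(\sigma)$. Then some set $X$ is $S$-shallow and $D$-deep, even with respect to $D$-computable time bounds.
\end{Lemma}
\begin{proof}
List, noneffectively, all $D$-computable semimeasures on nodes as $p_0,p_1,\dots$. Let $h_j$ be a height from which on the hypothesis applies to $p=\sum_{i\le j}2^{-i-1}p_i$ and $J=j$. Start with a node of height $h_0$. At stage $j$, extend the current node using the hypothesis for this $p$ and $J$, at least once and until its height is at least $h_{j+1}$. Let $X$ be the limit.

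Infinitely many prefixes $\sigma$ of $X$ satisfy $\m^S(\sigma)\le Cq(\sigma)$, so $X$ is $S$-shallow by Lemma~\ref{coding}. Moreover, for every $i$, the ratio $\m^D(\rho)/p_i(\rho)$ tends to infinity along the nodes $\rho\prec X$.

Now let $t$ be a $D$-computable time bound and $p'=2^{-K^{D,t}}$. For a string $\sigma$, let $\sigma^-$ be the longest node that is a prefix of $\sigma$. Then $p(\rho)=p'(\{\sigma:\sigma^-=\rho\})$ is one of the $p_i$. The map
\[
\sigma\mapsto p'(\sigma)\,\m^D(\sigma^-)/p(\sigma^-),
\]
taken to be $0$ where $p'(\sigma)=0$, is a semimeasure that is lower-semicomputable relative to $D$. Hence $\m^D(\sigma)/p'(\sigma)\gex\m^D(\sigma^-)/p(\sigma^-)$, which tends to infinity along $X$.
\end{proof}

\section{Depth relative to oracles that are not K-trivial}\label{nontrivial}
\begin{Theorem}\label{thmA}
If $A$ is not K-trivial, then there is a shallow set that is $A$-deep, even with respect to $A$-computable time bounds.
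\end{Theorem}

We apply Lemma~\ref{extension} with $D=A$, $S=\emptyset$ and a computable function $q=q_1+q_2$ that does not depend on $A$. Suppose the hypothesis of that lemma fails. Then $q_1$ lets us convert the weight that $\m$ gives to accessible nodes into weight on prefixes of $A$. The function $q_2$ forces $\m$ to give them so much weight that $A$ is K-trivial.

\subsection{The weight function}
Let $\rho$ be a node of height $x$ that has a code of length $k$, where $k+1<2^{4^{x+1}}$. Let $s$ be the least running time of such a code. For $r$ of length $4^{x+1}$, let $\sigma(\rho,k,r)$ consist of $\rho$, the block $(k+1,r)$, and $s$ blocks of zeros. Put
\[
q_1(\sigma(\rho,k,r))=2^{-k}\,2^{-4^{x+1}},
\]
and $q_1=0$ elsewhere. The triple $(\rho,k,r)$ can be read off from the position and content of the last nonzero block. So $q_1$ is computable, and it is a semimeasure by Kraft's inequality. For the same reason we can fix an integer $C\ge4$ such that, for all $\rho$ and $k$,
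\begin{equation}\label{choiceC}
\sum_r\m(\sigma(\rho,k,r))\le\frac C2\,\m(\rho).
\end{equation}

To define $q_2$, identify each set of labels of height $z$ with its characteristic string. Call such a set \emph{small} if it has at most $2^{4^z/2}$ elements. For $s>z$, let $\mathcal P_z[s]$ be the collection of small sets that have a code of length at most $z^2$ halting within $s$ steps. For $s\le z$, let $\mathcal P_z[s]$ be empty. Thus $|\mathcal P_z[s]|<2^{z^2+1}$.

For $z\ge3$, let $u_z(s)$ be the least label that is congruent to $|\mathcal P_z[s]|$ modulo $2^{z^2+1}$ and lies in no member of $\mathcal P_z[s]$. It exists because $4^z-z^2-1>z^2+1+4^z/2$. As $s$ varies, $u_z(s)$ takes at most $2^{z^2+1}$ values, and its value determines $|\mathcal P_z[s]|$.

Let $\tau$ be a node of height $h\ge2$, and let $H=H_{\tau,0}$. For $x\in H$, let $\Sigma_x$ be the set of nodes of height $x$ that extend $\tau$ and have label $u_z(x)$ at each height $z\in(h,x]$. Their data above height $h$ are arbitrary. Put
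\[
\mu(x)=\m_x(\widehat H)-\m_{x'}(\widehat H),
\]
where $x'$ is the predecessor of $x$ in $H$, or $0$ if there is none. The function $q_2$ spreads the weight $\mu(x)$ evenly over $\Sigma_x$, for all such $\tau$ and $x$, and vanishes elsewhere. Since the sets $H_{\tau,0}$ are disjoint, $q_2$ is a computable semimeasure. Telescoping gives
\begin{equation}\label{late}
\mu(\{x\in H:x>s\})\ge(\m-\m_s)(\widehat H)\qquad\text{for all }s.
\end{equation}
Taking $s=\min I-1$, we obtain
\begin{equation}\label{tail}
\mu(I)\ge\m(\widehat I)\qquad\text{for every final segment $I$ of $H$}.
\end{equation}

\subsection{Compressing at accessible nodes}
For the rest of this section, assume that the hypothesis of Lemma~\ref{extension} fails for $D=A$, $S=\emptyset$, $q=q_1+q_2$ and $C$. We have to show that $A$ is K-trivial. Fix $p$ and $J$ witnessing the failure. Then there are arbitrarily high nodes $\tau$ that are \emph{stuck}, meaning that $\m(\sigma)>Cq(\sigma)$ for every proper extension $\sigma$ accessible from $\tau$.

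\begin{Lemma}\label{hash}
Let $\tau$ be stuck, and let $F$ be an $A$-computable function with $F(x)\in\mathbf2^x$. Then, for almost all $x$,
\[
\m(F(x))\gex\m(\{\rho:\rho\text{ has height $x$ and is accessible from }\tau\}).
\]
\end{Lemma}
\begin{proof}
Let $1\le a\le x$. Read the first $a2^x$ bits of a string $r$ of length $4^{x+1}$ as a table $(r_\beta)_{\beta\in\mathbf2^x}$ with entries in $\mathbf2^a$. Consider the pairs $(\rho,k)$ from the definition of $q_1$ for which $\rho$ has height $x\ge a$. For $y\in\mathbf2^a$, let $E(\rho,k,y)$ be the set of nodes $\pi$ such that $\rho\prec\pi\preceq\sigma(\rho,k,r)$ for some $r$ with $r_{F(x)}=y$.

These finite sets are pairwise disjoint, as one sees by looking at the last nonzero block. For each pair $(\rho,k)$, choose the first $y$ that minimizes $p(E(\rho,k,y))$, and let $V_a$ be the union of the chosen sets. Then $V_a$ is $A$-c.e.\ uniformly in $a$, and $p(V_a)\le2^{-a}$. By Lemma~\ref{boost}, we can fix $a$ so that all nodes in $V_a$ are good.

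Say that $r$ is \emph{covered} for $(\rho,k)$ if $\m(\sigma(\rho,k,r))>Cq_1(\sigma(\rho,k,r))$. Say that $\beta\in\mathbf2^x$ is \emph{exposed} for $(\rho,k)$ if, for some $y$, all $r$ with $r_\beta=y$ are covered. This is a c.e.\ relation that does not involve $A$.

For large $x$, the pair $(\rho,K(\rho))$ is among those considered. For this pair, at most half of all $r$ are covered, by~\eqref{choiceC}. If $N$ strings are exposed, then by independence of the table entries the proportion of uncovered $r$ is at most $(1-2^{-a})^N$. Hence $N<2^a$. If moreover $\rho$ is accessible from $\tau$, then so is every $\sigma(\rho,K(\rho),r)$ in which $r_{F(x)}$ is the chosen $y$. As $\tau$ is stuck, $F(x)$ is then exposed for $(\rho,K(\rho))$.

For every pair $(\rho,k)$, add the weight $2^{-k}$ to each of the first $2^a$ strings found to be exposed. This defines a lower-semicomputable weight function with sum at most $2^a$. It gives $F(x)$ the weight $\m(\rho)$ for each accessible $\rho$ of height $x$.
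\end{proof}

Let $P_z$ be the set of labels $u$ such that the nodes of height $z$ with last label $u$ have total $p$-weight greater than $2^{-4^z/2}$. The set $P_z$ is small, and $A$ computes it from $z$.

\begin{Lemma}\label{trace}
We have $K(P_z)\lex z$ for $z\ge1$.
\end{Lemma}
\begin{proof}
Let $F(x)$ consist of the first $x$ bits of the concatenation $P_1P_2\cdots$. Put $\ell(z)=1+\sum_{i=1}^z2^{4^i}$, so that $F(\ell(z)-1)=P_1\cdots P_z$.

Given $a\ge1$, let $h_0=a$ and $h_{i+1}=\ell(h_i)$. For $y\in\mathbf2^a$, let $E_i(y)$ be the set of nodes with height in $[h_i,h_{i+1})$ whose data at height $h_i$ begin with $y$. Let $y_i$ be the first minimizer of $p(E_i(y))$. The set $V_a=\bigcup_iE_i(y_i)$ is $A$-c.e.\ uniformly in $a$, and $p(V_a)\le2^{-a}$. By Lemma~\ref{boost}, we can choose $a$ so that all nodes in $V_a$ are good and there is a stuck node $\tau$ of height $a-1$.

Extend $\tau$ to a node $\rho_i$ of height $h_{i+1}-1$ by using the block $(0,y_j0\cdots0)$ at height $h_j$ for $j\le i$, and blocks of zeros elsewhere. Then $\rho_i$ is accessible from $\tau$. It can be computed from $y_0,\dots,y_i$, so $K(\rho_i)\lex i+1$. Lemma~\ref{hash} gives $K(P_1\cdots P_{h_i})\lex i+1$. Since $h_z\ge z$, the lemma follows by taking $i=z$.
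\end{proof}

So, for all large $z$, there is a least stage $d(z)$ with $P_z\in\mathcal P_z[d(z)]$. The function $d$ is $A$-computable and $d(z)>z$. Call a label of height $z$ \emph{certified} if it equals $u_z(s)$ for some $s\ge d(z)$. Because $u_z(s)$ determines $|\mathcal P_z[s]|$,
\begin{equation}\label{certified}
u_z(s)\text{ is certified if and only if }s\ge d(z).
\end{equation}
Certified labels lie outside $P_z$. Hence the nodes of height $z$ whose last label is certified have total $p$-weight at most $2^{z^2+1-4^z/2}\le2^{-z}$. By Lemma~\ref{boost}, there is $h_*\ge2$ such that, for all $z>h_*$, the stage $d(z)$ is defined and all these nodes are good.

\subsection{The oracle is K-trivial}
\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\tau$ be any node of height $h\ge h_*$, with $H$, $\Sigma_x$ and $\mu$ as above. For $x\in H$, let $b(x)$ be the least $z>h$ with $d(z)>x$. Then $b(x)\le x$, and by~\eqref{certified} the first uncertified label above $\tau$ in a member of $\Sigma_x$ occurs at height $b(x)$. The function $b$ is nondecreasing, and each set $I_b=\{x\in H:b(x)=b\}$ is finite. For $b>h$ put
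\[
T(b)=\max\Bigl\{d(z):h<z\le\max_{h<b'\le b}d(b')\Bigr\}.
\]
Then $T$ is nondecreasing. If $x\in H$ and $b(x)\le b$, then $x<T(b)$ and $d(z)\le T(b)$ for all $z\in(h,x]$.

Let $S_b=\bigcup_{x\in I_b}\Sigma_x$, and let $R_b$ be the set of nodes of height at least $b$ that are prefixes of members of $S_b$. The position of the first uncertified label shows that the sets $R_b$ are pairwise disjoint. For $y\in\mathbf2^h$, let $S_b[y]$ and $R_b[y]$ consist of those members whose data at height $b$ begin with $y$. Let $y_b$ be the first string with
\begin{equation}\label{fresh}
p(R_b[y_b])\le3\cdot2^{-h}p(R_b)\quad\text{and}\quad
\m_{T(b)}(S_b[y_b])\le3\cdot2^{-h}\m_{T(b)}(S_b).
\end{equation}
It exists because each condition fails for at most a third of all $y$.

Let $V_h$ be the union of the sets $R_b[y_b]$ over all $b$ and all $\tau$ of height $h$. It is $A$-c.e.\ uniformly in $h$, and $p(V_h)\le3\cdot2^{-h}$. Using Lemma~\ref{boost}, we now fix a stuck $\tau$ so high that all nodes in $V_h$ are good.

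For $x\in H$, let
\[
\delta(x)=(\m-\m_{T(b(x))})(\Sigma_x)
\]
be the weight that reaches $\Sigma_x$ after the deadline $T(b(x))$. For $b>h$, write $I_{\ge b}$ for the final segment $\bigcup_{b'\ge b}I_{b'}$ of $H$.

\claim{Claim 1: $\delta(I_{\ge b})\ge2^{-h}\mu(I_{\ge b})$.}

Every member of $S_b[y_b]$ is accessible from $\tau$. Indeed, its prefixes with height in $(h,b)$ end in certified labels, and the higher ones lie in $V_h$. Since $\tau$ is stuck,
\[
\m(S_b[y_b])\ge Cq_2(S_b[y_b])=C2^{-h}\mu(I_b).
\]
Together with~\eqref{fresh}, this yields
\[
\delta(I_b)\ge(\m-\m_{T(b)})(S_b[y_b])\ge2^{-h}\bigl(C\mu(I_b)-3\m(S_b)\bigr).
\]
Sum these inequalities over all $b'\ge b$. By~\eqref{tail} we have $\sum_{b'\ge b}\m(S_{b'})\le\mu(I_{\ge b})$, and the claim follows from $C\ge4$.

\claim{Claim 2: $\mu(I_{\ge b+1})\ge2^{-h}\mu(I_{\ge b})$.}

Every $x\in H$ with $x>T(b)$ lies in $I_{\ge b+1}$. By~\eqref{late} and the monotonicity of $T$,
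\[
\mu(I_{\ge b+1})\ge(\m-\m_{T(b)})(\widehat H)\ge\delta(I_{\ge b}).
\]
Now apply Claim~1.

\claim{Claim 3: $\m(A\uh x)\gex\delta(x)$ for almost all $x\in H$.}

Let $\rho_{x,s}$ be $\tau$ followed by the blocks $(u_z(s),0)$ for $z\in(h,x]$. For all $x\in H$ and all $s$, add the weight $(\m_{s+1}-\m_s)(\Sigma_x)$ to $\rho_{x,s}$. This defines a lower-semicomputable semimeasure, without using the oracle. If $s\ge T(b(x))$, then all labels of $\rho_{x,s}$ above $\tau$ are certified, so $\rho_{x,s}$ is accessible from $\tau$. The accessible nodes of height $x$ therefore have $\m$-weight $\gex\delta(x)$. Now apply Lemma~\ref{hash} with $F(x)=A\uh x$.

\claim{Claim 4: $A$ is K-trivial.}

Given a large $n$, let $x_1$ be the least element of $H$ with $x_1\ge n$, and let $b=b(x_1)$. Then $I_{\ge b+1}\subseteq H\cap[n,\infty)\subseteq I_{\ge b}$. By Claims~3, 1 and~2, followed by~\eqref{tail},
\[
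\sum_{x\ge n}\m(A\uh x)\gex\delta(I_{\ge b+1})\ge4^{-h}\mu(I_{\ge b})\ge4^{-h}\m(\widehat{I_{\ge b}})\gex\sum_{x\ge n}\m(x).
\]
For the last inequality, map each $x$ to the all-zero node whose height is the least element of $H$ that is at least $x$. None of the constants depends on $n$, and adjusting them takes care of the finitely many small $n$. So Lemma~\ref{solovay}(i) applies.

\medskip
Thus, if $A$ is not K-trivial, the hypothesis of Lemma~\ref{extension} holds, and that lemma provides the required set.
\end{proof}

\section{Depth relative to K-trivial oracles}\label{trivial}
We now answer the question from~\cite{BDM}.

\begin{Theorem}\label{thmB}
If $A$ is K-trivial and not computable, then there is a deep set that is $A$-shallow.
\end{Theorem}

This time $q$ is $tt$-below $A$, and we view its values as bets on nodes that contain a prefix of $A$. A computable semimeasure $p$ can spoil a bet by answering it at once, so that the node need not be good. Otherwise $\m$ has to spoil it later, by giving the node much more weight. We use that weight to pay for further bets, and we double the stakes until we get an answer. If all bets were spoiled, there would be enough answers to compute $A$.

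Let $(\varphi_e)$ list the partial computable functions from nodes to nonnegative rationals. Suppose that $\varphi_e$ halts on all nodes of height $z$. The \emph{key} of height $z$ for $e$ is then the first block that minimizes the total $\varphi_e$-weight of the nodes of height $z$ ending in it. If $\varphi_e$ is a total semimeasure, this weight is at most $2^{-z}$. So by Lemma~\ref{boost}, for $D=\emptyset$, $p=\varphi_e$ and any $J$, all sufficiently high nodes that end in a key are good. We also fix computable positive rationals $\kappa_{\tau,e}$ with sum at most~$1$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
There is one strategy for each pair $(\tau,e)$. Let $h$ be the height of $\tau$, and write $H=H_{\tau,e}$, $\kappa=\kappa_{\tau,e}$ and $w_i=\kappa g(i)/6$. Thus $\sum_iw_i\le\kappa/2$.

Put $x_0=h$. Let $x_j$ be the least element of $H$ above $x_{j-1}$ such that $\varphi_e$ halts within $x_j$ steps on all nodes of height at most $x_{j-1}$. If there is none, the strategy does nothing further. Group the steps $j=1,2,\dots$ into consecutive \emph{rounds} $i=1,2,\dots$. Round $i$ has $n_i$ steps, where $n_i$ is least with $2^{n_i-1}w_i\ge1$. This schedule does not depend on the oracle.

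For a step $j$ of round $i$ and $\alpha\in\mathbf2^i$, let $\sigma_j(\alpha)$ be the node of height $x_j$ that consists of
\begin{itemize}
\item the node $\tau$, followed by the keys for $e$ of heights $h+1,\dots,x_{j-1}$,
\item the block $(\alpha0\cdots0,0)$, and then blocks of zeros.
\end{itemize}
The string $\alpha$ fits into the label because $i\le j\le x_{j-1}+1$. Let $R_j(\alpha)$ be the set of nodes of height greater than $x_{j-1}$ that are prefixes of $\sigma_j(\alpha)$. These sets are pairwise disjoint as $j$ and $\alpha$ vary.

In round $i$ the strategy reads $\alpha=A\uh i$ and proposes the bets $w_i,2w_i,4w_i,\dots$, one at each step. Suppose that it proposes $w$ at step $j$.
\begin{itemize}
\item The bet is \emph{placed} if $w$ together with all bets placed earlier by this strategy amounts to at most $\kappa+\m_{x_j}(\widehat H)$. In that case we put $q(\sigma_j(\alpha))=w$. Otherwise the bet is \emph{refused}.
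\item A placed bet is \emph{answered} if $\varphi_e(R_j(\alpha))\ge2^{-h}w$.
\item After a refused or an answered bet, the rest of the round is skipped.
\end{itemize}
On all other strings, $q$ is $0$.

\claim{Claim 1: $q$ is a weight function with sum at most $2$, and $q\le_{tt}A$.}

Each strategy spends at most $\kappa_{\tau,e}+\m(\widehat{H_{\tau,e}})$, which gives the bound. To compute $q$ on a node of height $x\in H_{\tau,e}$, first decide whether $x$ is one of the $x_j$. If it is, then $\varphi_e$ has halted on all nodes of height at most $x_{j-1}$. So the keys and the outcomes of all earlier steps are available. This procedure halts with every oracle.

\medskip
Since $A$ is K-trivial, we can fix an integer $c$ with $\m^A\le c\,\m$. We verify the hypothesis of Lemma~\ref{extension} for $D=\emptyset$, $S=A$ and $C=2c$. Let $p=\varphi_e$ be a computable semimeasure on nodes, and let $J$ be given.

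\claim{Claim 2: if $\tau$ is high enough, every node on which the strategy $(\tau,e)$ places an unanswered bet is accessible from $\tau$.}

Let $V_h$ be the union of the sets $R_j(A\uh i)$ belonging to the unanswered placed bets of all strategies $(\tau,e)$ with $\tau$ of height $h$. It is $A$-c.e.\ uniformly in $h$, and $p(V_h)\le2\cdot2^{-h}$ by Claim~1. By Lemma~\ref{boost}, for large $h$ all $\rho\in V_h$ satisfy $\m^A(\rho)\ge cJp(\rho)$, and hence $\m(\rho)\ge Jp(\rho)$. The other nodes on the way from $\tau$ end in keys, so they are good for large $h$ as well.

\claim{Claim 3: every strategy $(\tau,e)$ places an unanswered bet on a node $\sigma$ with $\m(\sigma)\le2q(\sigma)$.}

Suppose not. Then the unanswered placed bets of this strategy sum to at most $\m(\widehat H)/2$. Every proposed bet is either the first of its round or twice the unanswered bet placed just before it. Hence the sum of \emph{all} proposed bets is at most
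\[
\kappa/2+\m(\widehat H).
\]
The allowance $\kappa+\m_{x_j}(\widehat H)$ eventually exceeds this number, so only finitely many bets are refused. Also, only finitely many proposed bets are at least~$1$. By the choice of $n_i$, almost every round therefore contains an answered bet.

For $\alpha\in\mathbf2^i$ with $i\ge1$, let $Q(\alpha)$ be the sum of $p(R_j(\alpha))$ over all steps $j$ of round $i$. Then $Q$ is a computable semimeasure, and for almost all $i$,
\[
Q(A\uh i)\ge2^{-h}w_i\gex g(i).
\]
By Lemma~\ref{solovay}(ii), $A$ is computable, a contradiction.

\medskip
For sufficiently high $\tau$, Claims~2 and~3 give an accessible proper extension $\sigma$ with $\m^A(\sigma)\le2c\,q(\sigma)$. Lemma~\ref{extension} completes the proof.
\end{proof}

\section{An open question about the first two scenarios}\label{open}
By Theorem~\ref{main}, an oracle that is not K-trivial belongs to the second scenario if all deep sets are deep relative to it, and to the first otherwise. For example, \emph{every deep oracle belongs to the first scenario}. Such an oracle is shallow relative to itself~\cite{BDM}, and it is not K-trivial by a result of Moser and Stephan~\cite{MS}. Further examples occur in almost every Turing degree.

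\begin{Proposition}
Every hyperimmune Turing degree that is not K-trivial contains an oracle belonging to the first scenario.
\end{Proposition}
\begin{proof}
Let $A$ have such a degree, and let $f\le_TA$ be nondecreasing and not dominated by any computable function. For each pair $(\tau,e)$, go through the numbers $x\in H=H_{\tau,e}$ in order. If $\varphi_e$ halts within $f(x)$ steps on all nodes of height at most $x$, extend $\tau$ by the keys for $e$ to a node $\sigma$ of height $x$. Choose $q(\sigma)$ so that the total assigned for this pair becomes $\kappa_{\tau,e}+\m^A_x(\widehat H)$. With $q=0$ elsewhere, this defines an $A$-computable weight function with sum at most~$2$.

If $\varphi_e$ is a total semimeasure, the pair acts infinitely often, by the choice of $f$. It then assigns more than $\m^A(\widehat H)$ in total, so one of its nodes $\sigma$ satisfies $q(\sigma)>\m^A(\sigma)$. For $D=\emptyset$, $p=\varphi_e$ and any $J$, this node is accessible from $\tau$ once $\tau$ is high enough.

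Let $B=A\oplus\{\langle\sigma,k\rangle:q(\sigma)\ge2^{-k}\}$, so that $B\equiv_TA$. Let $q'(\sigma)$ be the largest $2^{-k}\le q(\sigma)$ with $0\le k\le3|\sigma|$, or $0$ if there is none. Then $q'\le_{tt}B$. Long strings satisfy $\m^A(\sigma)\ge2^{-3|\sigma|}$, so the nodes found above satisfy $\m^B(\sigma)\lex\m^A(\sigma)\le2q'(\sigma)$. Lemma~\ref{extension} yields a deep $B$-shallow set, and Theorem~\ref{thmA} yields a shallow $B$-deep set.
\end{proof}

In the other direction, we adapt the integral test that is used in~\cite{BDM} for ML-random oracles. The measure in the next statement need not be computable.

\begin{Proposition}\label{preserve}
Let $\lambda$ be a probability measure on Cantor space, and let $\nu$ be a computable function from strings to positive rationals with $\nu(\alpha)\le\lambda([\alpha])$. If $\sum_n\m(A\uh n)/\nu(A\uh n)<\infty$, then every deep set is $A$-deep.
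\end{Proposition}
\begin{proof}
Let $t$ be a computable time bound and $p^B=2^{-K^{B,t}}$. There is a strictly increasing computable $u$ such that $p^B(\sigma)$ depends only on $B\uh u(|\sigma|)$. Put
\[
q(\sigma)=4^{-|\sigma|}+\sum_{|\alpha|=u(|\sigma|)}\nu(\alpha)\,p^\alpha(\sigma).
\]
The sum on the right is at most $\int p^B(\sigma)\,d\lambda(B)$, so $q$ is a computable weight function. For $|\alpha|=u(n)$, let
\[
v(\alpha)=\nu(\alpha)\sum_{|\sigma|=n}p^\alpha(\sigma)\,\m(\sigma)/q(\sigma).
\]
This is a lower-semicomputable semimeasure, so $v\lex\m$. Therefore
\[
\sum_\sigma\frac{p^A(\sigma)\,\m(\sigma)}{q(\sigma)}=\sum_n\frac{v(A\uh u(n))}{\nu(A\uh u(n))}<\infty.
\]
The coding theorem relative to $A$ gives $\m^A/p^A\gex\m/q$. By Lemma~\ref{coding}, the right-hand side tends to infinity along every deep set.
\end{proof}

Suppose that $A$ is ML-random for a computable measure. Averaging with Lebesgue measure, we may assume that this measure $\lambda$ is positive on all cylinders. Choose a computable $\nu$ with $\lambda/2\le\nu\le\lambda$. The sum in Proposition~\ref{preserve} is then an integral test for $\lambda$, up to a constant factor, so it is finite at $A$. Hence \emph{every noncomputable set that is random for a computable measure belongs to the second scenario}. One might expect the converse, but it fails.

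\begin{Corollary}
Some oracle in the second scenario is not ML-random for any computable measure.
\end{Corollary}
\begin{proof}
Put $\varepsilon_e=2^{-e-3}$. There are uniformly partial computable functions $b_e$ from strings to bits with the following property. If $e$ is an index of a positive computable measure $\lambda_e$, then $b_e$ is total and
\[
\lambda_e([\alpha b_e(\alpha)])<(1/2+\varepsilon_e/2)\,\lambda_e([\alpha])\qquad\text{for all }\alpha.
\]
Let $n_{e,0}=\langle e,0\rangle$. If $b_e$ halts on all strings of length $n_{e,k}$, call this position \emph{active}. In that case, let $n_{e,k+1}$ be the least number $\langle e,j\rangle$ that exceeds both $n_{e,k}$ and all these running times.

Define a measure $\lambda$ as follows. After a string $\alpha$ whose length is an active position $n_{e,k}$, the next bit is $b_e(\alpha)$ with probability $1/2+\varepsilon_e$. All other bits are fair. Let $2\nu(\alpha)$ be the probability of $\alpha$ calculated in the same way, but using only the positions seen to be active within $|\alpha|$ steps. For each $e$, at most one active position below $|\alpha|$ is missed. Since $\sum_e2\varepsilon_e=1/2$, we get $\lambda([\alpha])/4\le\nu(\alpha)\le\lambda([\alpha])$. The sum in Proposition~\ref{preserve} thus has $\lambda$-integral at most~$4$, and it is finite for $\lambda$-almost every $A$.

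Now let $\lambda_e$ be a positive computable measure. For $\lambda$-almost every $A$, the frequency with which $A$ agrees with $b_e$ at the positions $n_{e,k}$ tends to $1/2+\varepsilon_e$. By Azuma's inequality, the $\lambda_e$-probability of at least $(1/2+3\varepsilon_e/4)k$ agreements among the first $k$ positions decays exponentially in $k$. These events form a Solovay test for $\lambda_e$, which $\lambda$-almost every $A$ fails.

So $\lambda$-almost every $A$ preserves depth and is random for no computable measure. Such an $A$ is not computable, and by Theorem~\ref{main} it belongs to the second scenario.
\end{proof}

One question remains before the classification of oracles is complete.

\begin{Question}
For which oracles $A$ is every deep set $A$-deep? Is this class of oracles arithmetical?
\end{Question}

\end{document}
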